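\documentclass{amsart}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Wbar}{\overline{W}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Problem}

\begin{document}

\title[Pointless hyperelliptic curves]
      {Pointless hyperelliptic curves of every large genus\\ over non-prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that if $q$ is a power of a prime $p$ and $q\neq p$, then there
are hyperelliptic curves over $\F_q$ with no rational points in every genus
$g\ge Cq^{3/4}$, and also in every genus $g\ge Cp^{1/3}q^{2/3}$. Here $C$
is an absolute constant. This improves Pogildiakov's linear bounds by a
power of~$q$. It also goes a power of $q$ below the threshold $q/\log q$
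suggested by the heuristic of Howe, Lauter, and Top.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

For which $g$ and $q$ can a curve of genus $g$ over $\F_q$ fail to have a
rational point? Howe, Lauter, and Top~\cite{HLT}, who call such curves
\emph{pointless}, answered this question for $g=3$ and $g=4$. In genus~$3$
they also answered it for hyperelliptic curves: pointless ones exist
exactly when $q\le25$. Here we keep the hyperelliptic condition and let
the genus grow.

\begin{problem}
Given a prime power $q$, find the genus beyond which every genus is that of
a pointless hyperelliptic curve over~$\F_q$.
\end{problem}

By the Weil bound, a pointless curve over $\F_q$ has genus greater
than~$\sqrt q/2$. In the other direction, Stichtenoth~\cite{Stichtenoth}
showed that over a given finite field there are pointless curves of every
sufficiently large genus. Becker and Glass~\cite{BeckerGlass} found
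pointless hyperelliptic curves over $\F_p$, for odd $p$, in every genus
$g\ge(p+1)(p-2)/2$. Pogildiakov~\cite{Pogildiakov} obtained bounds that are
linear in $q$, in both odd and even characteristic. For odd $q$ a standard
counting argument saves a further factor of $\log q$, and the heuristic
of~\cite{HLT} suggests that nothing more can be saved; see
Section~\ref{S-heuristics}.

We save a power of $q$ over every field that is not a prime field. In the
statements below, $C$ denotes an absolute constant.

\begin{thm}
\label{T-threequarters}
If $q$ is a prime power that is not prime, then there is a pointless
hyperelliptic curve of genus $g$ over $\F_q$ for every $g\ge Cq^{3/4}$.
\end{thm}

\begin{thm}
\label{T-twothirds}
If $q=p^m$ with $p$ prime and $m>1$, then there is a pointless hyperelliptic
curve of genus $g$ over $\F_q$ for every $g\ge Cp^{1/3}q^{2/3}$. If $q$ is a
cube, then there is one for every $g\ge Cq^{2/3}$.
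\end{thm}

Both theorems come from a single statement, which gives one bound for each
factorization of~$q$.

\begin{thm}
\label{T-main}
Let $q$ be a prime power, and write $q=QR$ with integers $1<Q\le R$. Then
there is a pointless hyperelliptic curve of genus $g$ over $\F_q$ for every
$$g\ge C\bigl(R+Q\sqrt R\,\bigr).$$
If $R\ge600$, then it is enough that $g\ge 8R+6400\,Q\sqrt R$.
\end{thm}

A hyperelliptic curve and its quadratic twist have $2q+2$ rational points
between them, so the opposite extreme is attained as well.

\begin{cor}
For $q$ and $g$ as in any of these theorems, the largest number of rational
points on a hyperelliptic curve of genus $g$ over $\F_q$ is exactly $2q+2$.
\end{cor}

The proof has two parts. From any polynomial in two variables, the
factorization $q=QR$ produces a polynomial in one variable whose values on
$\F_q$ are all squares. Its degree has the form $a(R+1)+b(Q+1)$, so this
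gives only a sparse set of genera. To reach the others we force the
polynomial to have a chosen number of rational double roots, and then divide
them out. A sieve shows that this can be done without creating any other
multiple root or any rational point.

The first part extends the familiar observation that $x^{\sqrt q+1}$ takes
its values in a subfield of $\F_q$ when $q$ is a square. Identities of this
kind have long been used to build covers of $\BP^1$ with many points; see
for instance~\cite{GeerVlugt, GarciaQuoos}. Extension fields are also behind
Yekhanin's pointless plane curves~\cite{Yekhanin}, which have degree at most
$q^{1/3+o(1)}$ along a sequence of~$q$. Our sieve treats points of small and
large degree separately, as Poonen's does~\cite{Poonen}.

We do not solve the Problem completely. Our method gives nothing over prime
fields, and we do not know whether the exponents $3/4$ and $2/3$ are best
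possible.

Section~\ref{S-heuristics} recalls the heuristic and explains how we pass
from polynomials to curves. Section~\ref{S-proof} contains the proofs of the
theorems. Section~\ref{S-examples} gives explicit examples, which for square
$q$ have genus within a constant factor of the Weil bound.

\subsubsection*{Conventions}
Curves are smooth, projective, and geometrically irreducible, and an affine
equation stands for the corresponding smooth projective model. A
hyperelliptic curve is a separable double cover of $\BP^1$ of genus at
least~$2$. The \emph{trace} of an element of $\F_q$ is its trace to the
prime field. Subscripts $X$ and $Y$ denote partial derivatives.

\section{A heuristic, and a way around it}
\label{S-heuristics}

The heuristic of~\cite[\S~2]{HLT} treats the rational points of $\BP^1$ as
independent, and so gives a hyperelliptic curve probability $2^{-(q+1)}$ of
being pointless. The number of hyperelliptic curves of genus $g$ is of the
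order of $q^{2g-1}$. Pointless ones should therefore begin to appear when
$g$ is of the order of $q/\log q$.

For odd $q$ they do appear by then. If we apply the Weil bound to the $2^q$
real Dirichlet characters modulo $x^q-x$, we find monic irreducible
polynomials with only square values on $\F_q$ in every degree beyond a
constant multiple of $q/\log q$; compare~\cite{Karatsuba}. We will not use
this fact. To do better, we need a reason for the values of a polynomial to
be dependent.

For the rest of the paper we write $q=QR$ with $1<Q\le R$. Given
$G\in\F_q[X,Y]$, let $G^{(R)}$ be the polynomial obtained by raising each
coefficient of $G$ to the $R$-th power, and set
$$u(x)=G(x,x^Q)\qquad\text{and}\qquad v(x)=G^{(R)}(x^R,x).$$
Since $Q$ and $R$ are divisible by the characteristic, for every
$z\in\Fbar$ we have
\begin{equation}
\label{E-basic}
u'(z)=G_X(z,z^Q),\qquad v(z)^Q=G(z^q,z^Q),\qquad v'(z)^Q=G_Y(z^q,z^Q).
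\end{equation}
If $z\in\F_q$ then the middle equation reads $v(z)^Q=u(z)$, and so
\begin{equation}
\label{E-identity}
v(z)=u(z)^R\qquad\text{for all } z\in\F_q.
\end{equation}
This is the dependence we will use.

Let $V(a,b)$ be the space of polynomials in $\F_q[X,Y]$ of degree at most
$a$ in $X$ and at most $b$ in~$Y$. The \emph{corner coefficient} of an
element of $V(a,b)$ is its coefficient of $X^aY^b$. For $z\in\F_q$, let
$P_z$ be the point $(z,z^Q)$, let $\frakm_z$ be the ideal $(X-z,\,Y-z^Q)$,
and put
$$J_z=(X-z)+(Y-z^Q)-(X-z)^Q-(Y-z^Q)^R.$$
Given a subset $Z$ of $\F_q$, we say that $G\in V(a,b)$ is \emph{$Z$-good}
if
\begin{itemize}
\item[(a)] $G\equiv J_z\bmod\frakm_z^3$ for every $z\in Z$;
\item[(b)] the corner coefficient of $G$ is nonzero, and $u$ has no root in
$\F_q\setminus Z$;
\item[(c)] the product $uv$ has no multiple root in $\Fbar\setminus\F_q$.
\end{itemize}
To see what (a) means, let $z\in Z$ and put $t=x-z$. Substituting $t$ and
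$t^Q$, or $t^R$ and $t$, for the two generators of $\frakm_z$ turns $J_z$
into $t-t^q$. Since $q\ge4$, condition (a) implies that
\begin{equation}
\label{E-jets}
u\equiv v\equiv t\bmod t^3.
\end{equation}

\begin{lem}
\label{L-curves}
Let $a$ and $b$ be positive integers, and suppose that $V(a,b)$ contains a
$Z$-good polynomial. Put
$$n=a(R+1)+b(Q+1)-2\,\#Z,$$
and suppose that $n\ge6$. Then there is a pointless hyperelliptic curve over
$\F_q$ whose genus is $n/2-1$ if $q$ is odd, and $n-1$ if $q$ is even.
\end{lem}

\begin{proof}
Let $G$ be $Z$-good, with corner coefficient~$\lambda$. Then $u$ has degree
$a+bQ$ and leading coefficient $\lambda$, while $v$ has degree $aR+b$ and
leading coefficient~$\lambda^R$. By (b), \eqref{E-identity},
and~\eqref{E-jets}, the roots of $u$ in $\F_q$ are the elements of $Z$, and
they are simple; the same is true of~$v$. Put $h=\prod_{z\in Z}(x-z)$ and
$f=uv/h^2$. By~(c), the polynomial $f$ is squarefree. It has degree $n$ and
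no root in~$\F_q$.

Suppose $q$ is odd, so that $R+1$ and $n$ are even. The leading coefficient
of $f$ is~$\lambda^{R+1}$. For $z\in\F_q\setminus Z$ we have
$f(z)=u(z)^{R+1}/h(z)^2$, and for $z\in Z$ we have $f(z)=1/h'(z)^2$. All of
these are nonzero squares. If $c\in\F_q$ is a nonsquare, then the curve
$y^2=cf(x)$ is pointless and has genus $n/2-1$.

Suppose $q$ is even, and put $w=1/u+1/v$. The function $w$ vanishes at
infinity, and by~\eqref{E-jets} it vanishes at every point of~$Z$. Its poles
are the $n$ roots of $f$, and they are simple. For $z\in\F_q\setminus Z$ we
have $w(z)=u(z)^{-1}+u(z)^{-R}$, which has trace~$0$. If $c\in\F_q$ has
trace $1$, then the curve $y^2+y=c+w(x)$ is pointless and has genus $n-1$.
\end{proof}

Increasing $b$ by one increases $n$ by $Q+1$. To obtain every genus we must
therefore let $\#Z$ range up to about~$Q$. Condition (a) then consists of
$O(Q)$ linear equations, so we can hope to satisfy it once $ab$ is a large
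multiple of~$Q$. Minimizing $aR+bQ$ under this constraint, with $a\ge 1$,
leads to the bound in Theorem~\ref{T-main}.

\section{Proofs of the theorems}
\label{S-proof}

The main work is to show that good polynomials exist.

\begin{prop}
\label{P-good}
Suppose $R\ge600$. Let $r$, $s$, and $e$ be positive integers with $r\le Q$,
$s\le R$, and $e\le rs$. Put $a=3r+1$, and let $b$ be an integer with
$b\ge6s$ and $b\ge600a$. Then there is a set $Z\subseteq\F_q$ with $e$
elements for which $V(a,b)$ contains a $Z$-good polynomial.
\end{prop}

We keep the hypotheses of the proposition until its proof is complete. We
put $K=\lfloor b/4\rfloor$, so that
\begin{equation}
\label{E-K}
K\ge b/5\qquad\text{and}\qquad b-3s\ge2K.
\end{equation}
We begin by choosing~$Z$.

\begin{lem}
\label{L-Z}
There is a set $Z\subseteq\F_q$ with $e$ elements that has the following
properties.
\begin{enumerate}
\item Some element of $V(a,b)$ satisfies condition~{\rm(a)}.
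\item Let $T$ be a finite subset of $\Fbar\times\Fbar$ that contains none of
the points $P_z$ with $z\in Z$. Then there is an $H\in V(r,s)\otimes\Fbar$
with nonzero corner coefficient that vanishes at $P_z$ for every $z\in Z$
and at no point of~$T$.
\end{enumerate}
\end{lem}

\begin{proof}
Under the substitution $(X,Y)=(x,x^Q)$, the $rs$ monomials in $V(r-1,s-1)$
become distinct powers of $x$ with exponents less than~$q$. These are
linearly independent as functions on~$\F_q$. Since $e\le rs$, we can choose
a set $Z$ of size $e$ such that the evaluations at the points $P_z$, for
$z\in Z$, are independent linear forms on $V(r-1,s-1)$. For $z\in Z$ choose
$L_z\in V(r-1,s-1)$ with value $1$ at $P_z$ and value $0$ at the other $e-1$
points.

Since $L_z$ is a unit modulo $\frakm_z^3$, there is a polynomial $M_z$ of
total degree at most $2$ with $L_z^3M_z\equiv J_z\bmod\frakm_z^3$. The sum
$\sum_{z\in Z}L_z^3M_z$ lies in $V(3r-1,3s-1)$ and satisfies~(a). This
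proves the first statement.

Let $I$ be the space of elements of $V(r,s)\otimes\Fbar$ that vanish at
$P_z$ for all $z\in Z$. Subtracting a combination of the $L_z$ from $X^rY^s$
gives an element of $I$ with corner coefficient~$1$. The space $I$ also
contains
$$1-\sum_{z\in Z}L_z,\qquad (X-z)L_z,\qquad\text{and}\qquad (Y-z^Q)L_z
\qquad(z\in Z).$$
At a common zero of these polynomials some $L_z$ is nonzero, and then the
point must be~$P_z$. Thus each of our finitely many requirements on $H$
fails only on a proper subspace of~$I$. As $\Fbar$ is infinite, they can all
be met at once.
\end{proof}

Fix such a set~$Z$. The elements of $V(a,b)$ that satisfy (a) form a
nonempty affine space~$\calA$. It is a translate of the space $W$ of
elements of $V(a,b)$ that lie in $\frakm_z^3$ for all $z\in Z$. Write
$\Wbar=W\otimes\Fbar$. For every $H$ as in Lemma~\ref{L-Z} we have
\begin{equation}
\label{E-contains}
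H^3\cdot\bigl(V(1,b-3s)\otimes\Fbar\bigr)\subseteq\Wbar.
\end{equation}
From now on $G$ is a uniformly random element of~$\calA$. If an
$\F_q$-linear map on $V(a,b)$ is surjective when restricted to $W$, then its
value at $G$ is uniformly distributed.

\begin{lem}
\label{L-rational}
Condition {\rm(b)} holds with probability at least $1/3-1/(2q)$.
\end{lem}

\begin{proof}
Condition (b) asks that none of $M=q+1-e$ linear forms should vanish at $G$.
These forms are the corner coefficient and the evaluations at $P_z$ for
$z\in\F_q\setminus Z$.

Any set of at most three of these forms is independent on~$\Wbar$. To see
this, choose $H$ as in Lemma~\ref{L-Z} that is nonzero at the points
involved, choose $\theta\in\Fbar\setminus\F_q$, and consider the polynomials
$H^3\,(X-\theta)\,F(Y)$ with $\deg F\le b-3s$. On these, the forms are
nonzero multiples of the coefficient of $Y^{b-3s}$ in $F$ and of the values
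of $F$ at distinct points. They are independent because $b-3s\ge2$.

Put $\mu=M/q$, so that $0\le\mu\le1$. By Bonferroni's inequality, the
probability that none of the forms vanishes is at least
$$1-\frac Mq+\binom M2\frac1{q^2}-\binom M3\frac1{q^3}
\ \ge\ 1-\mu+\frac{\mu^2}2-\frac{\mu^3}6-\frac1{2q}.$$
The right-hand side decreases with $\mu$, and at $\mu=1$ it equals
$1/3-1/(2q)$.
\end{proof}

To deal with condition (c) we consider three pairs $(A_G,B_G)$ of
polynomials in $\F_q[x]$, each depending linearly on~$G$:
\begin{align}
A_G&=G(x,x^Q), & B_G&=G_X(x,x^Q); \tag{I}\\
A_G&=G(x^R,x), & B_G&=G_Y(x^R,x); \tag{II}\\
A_G&=G(x,x^Q), & B_G&=G(x^q,x^Q). \tag{III}
\end{align}
Let $z\in\Fbar\setminus\F_q$. By~\eqref{E-basic}, if $z$ is a multiple root
of $u$ then it is a common root of pair~(I). If $z$ is a multiple root of
$v$ then $z^Q$ is a common root of pair~(II). If $z$ is a root of both $u$
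and $v$ then it is a common root of pair~(III). So (c) holds provided that
none of the pairs has a common root outside~$\F_q$.

In all three cases $A_G$ and $B_G$ have degree at most
$$D:=aq+bQ.$$
Also, since $Z$ is nonempty, \eqref{E-jets} shows that $A_G\neq0$ for every
$G\in\calA$.

\begin{lem}
\label{L-independent}
Fix one of the three pairs, and let $z_1,\ldots,z_d$ be distinct elements of
$\Fbar\setminus\F_q$, where $d\le K$. Then the $2d$ linear forms
$G\mapsto A_G(z_i)$ and $G\mapsto B_G(z_i)$ are independent on~$\Wbar$.
\end{lem}

\begin{proof}
The two forms attached to $z_i$ depend only on the restriction of $G$ to the
line $Y=y_i$, where $y_i=z_i$ for pair (II) and $y_i=z_i^Q$ for the other
pairs. The $y_i$ are distinct and do not lie in~$\F_q$. By Lemma~\ref{L-Z}
we can choose $H$ that is nonzero at all the points where $G$ or one of its
derivatives is being evaluated. Multiplying a polynomial by $H^3$ changes
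the $2d$ values by an invertible triangular matrix. By~\eqref{E-K}
and~\eqref{E-contains}, it is therefore enough to prove independence on
$V(1,2K)\otimes\Fbar$.

The restrictions of an element of this space to the $d$ lines can be
arbitrary polynomials of degree at most $1$ in~$X$. So on each line we can
prescribe the value and the $X$-derivative at $X=z_i$, which settles
pair~(I). We can instead prescribe the values at the distinct points $X=z_i$
and $X=z_i^q$, which settles pair~(III). For pair (II), Hermite
interpolation gives a polynomial in $Y$ alone, of degree less than $2d$,
with arbitrary values and derivatives at the~$y_i$.
\end{proof}

Lemma~\ref{L-independent} controls common roots of small degree. A common
root of large degree comes with many conjugates, so for these a bound on the
expected number of common roots will be enough.

\begin{lem}
\label{L-common}
For each of the three pairs, the probability that $A_G$ and $B_G$ have a
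common root outside $\F_q$ is at most
$$\frac1{q^2}+\frac{4D}{qK}.$$
\end{lem}

\begin{proof}
Suppose $z$ has degree $d$ over $\F_q$, with $2\le d\le K$. Applying
Lemma~\ref{L-independent} to the conjugates of $z$, we see that the map
$W\to\F_q(z)^2$ given by $G\mapsto(A_G(z),B_G(z))$ becomes surjective after
tensoring with $\Fbar$, and so is surjective. Hence $z$ is a common root
with probability~$q^{-2d}$. There are at most $q^d/2$ conjugacy classes of
elements of degree~$d$. The probability of a common root whose degree lies
between $2$ and $K$ is therefore at most
$\frac12\sum_{d\ge2}q^{-d}\le q^{-2}$.

Let $N(G)$ be the number of distinct common roots outside~$\F_q$. If there
is a common root of degree greater than $K$, then $N(G)>K$. By Markov's
inequality, it remains to show that the expected value of $N(G)$ is at
most~$4D/q$.

Fix $z_0\in\Fbar\setminus\F_q$. By Lemma~\ref{L-independent} there is an
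$E\in W$ with $A_E(z_0)\neq0$. Put
$$\Delta_G=A_GB_E-B_GA_E.$$
This polynomial has degree at most $2D$, it vanishes at every common root of
$A_G$ and $B_G$, and it is unchanged when we add a scalar multiple of $E$
to~$G$. We bound three contributions to the expected value of $N(G)$. In the
first two we use the fact that an $\F_q$-linear map $V(a,b)\to\Fbar$ that is
nonzero on $W$ vanishes at $G$ with probability at most~$1/q$.

First consider the $G$ with $\Delta_G=0$. The map $G\mapsto\Delta_G(z_0)$ is
nonzero on $W$, by Lemma~\ref{L-independent} and the choice of~$E$. So
$\Delta_G=0$ with probability at most $1/q$. Since $A_G\neq0$ we always have
$N(G)\le D$, and these $G$ contribute at most~$D/q$.

Next consider the common roots that are also roots of~$A_E$. The polynomial
$A_E$ has at most $D$ roots outside $\F_q$. By Lemma~\ref{L-independent},
each of them is a root of $A_G$ with probability at most~$1/q$. They
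contribute at most~$D/q$.

Finally, divide the $G$ with $\Delta_G\neq0$ into lines
$\{G+cE:c\in\F_q\}$. Every common root that occurs for a member of such a
line is among the at most $2D$ roots of $\Delta_G$. If $z$ is one of these
and $A_E(z)\neq0$, then $A_G(z)+cA_E(z)$ vanishes for at most one~$c$. So
these roots contribute at most $2D/q$ on average over the line.

The three contributions add up to at most $4D/q$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{P-good}}]
Every $G\in\calA$ satisfies~(a). We have $D/q=a+b/R$ and $K\ge b/5$, so by
Lemma~\ref{L-common} condition (c) fails with probability at most
$$\frac3{q^2}+\frac{60a}b+\frac{60}R\ \le\ \frac3{q^2}+\frac15.$$
Since $q>600$, this is less than $1/3-1/(2q)$. By Lemma~\ref{L-rational},
some $G\in\calA$ satisfies both (b) and~(c).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T-main}}]
Suppose first that $R\ge600$ and $g\ge8R+6400\,Q\sqrt R$. Put
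$$r=\bigl\lceil(Q+1)/\sqrt R\,\bigr\rceil,\qquad
s=\bigl\lceil\sqrt R\,\bigr\rceil,\qquad a=3r+1.$$
Then $r\le Q$, $s\le R$, and $rs\ge Q+1$. Also, because $Q\le R$, we have
\begin{equation}
\label{E-a}
a\le 6Q/\sqrt R+4\le7\sqrt R.
\end{equation}

Let $n=2g+2$ if $q$ is odd, and let $n=g+1$ if $q$ is even. There are two
consecutive integers $b$ for which
$$0<a(R+1)+b(Q+1)-n\le2(Q+1).$$
If $q$ is odd, the middle expression is even for both of them. If $q$ is
even, then $Q+1$ is odd and the expression is even for one of them. Choose
$b$ so that the expression is even, and call its value~$2e$. Then
$1\le e\le Q+1\le rs$.

The first inequality in~\eqref{E-a} gives $a(R+1)\le12\,Q\sqrt R+8R$, so
$$b(Q+1)>n-a(R+1)>6300\,Q\sqrt R\ge4200\,(Q+1)\sqrt R.$$
Thus $b>4200\sqrt R$, and in particular $b\ge600a$ and $b\ge6s$. By
Proposition~\ref{P-good}, the space $V(a,b)$ contains a $Z$-good polynomial
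for some $Z$ with $e$ elements. Lemma~\ref{L-curves} now gives a pointless
hyperelliptic curve of genus~$g$.

If $R<600$ then $q<600^2$. For each of these finitely many $q$, it is enough
to find pointless hyperelliptic curves of every sufficiently large genus. By
the prime number theorem for arithmetic progressions in
$\F_q[x]$~\cite[Ch.~4]{Rosen}, every sufficiently large integer is the
degree of a monic irreducible $f$ with $f\equiv1\bmod(x^q-x)$. If $q$ is
odd, take $\deg f=2g+2$ and the curve $y^2=cf$, where $c$ is a nonsquare. If
$q$ is even, take $\deg f=g+1>q$ and the curve $y^2+y=c+(x^q-x)/f$, where
$c$ has trace~$1$. These curves are pointless and have genus~$g$.
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{T-threequarters}}
and~{\rm\ref{T-twothirds}}]
Let $q=p^m$ with $m>1$. We apply Theorem~\ref{T-main} with $Q$ and $R$ as in
Table~\ref{Tbl-choices}. In each case $1<Q\le R$, and the last column of the
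table gives Theorem~\ref{T-twothirds}. The entries in that column are also
at most $2q^{3/4}$, because $p^{1/3}\le q^{1/12}$ when $m\ge4$ and
$p^{1/6}\le q^{1/12}$ when $m\ge2$. This gives
Theorem~\ref{T-threequarters}.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
$m$ & $Q$ & $R$ & upper bound for $R+Q\sqrt R$\\ \hline\hline
$3k$,\quad $k\ge1$ & $p^k$ & $p^{2k}$ & $2q^{2/3}$\\ \hline
$3k+1$,\quad $k\ge1$ & $p^k$ & $p^{2k+1}$ & $2p^{1/3}q^{2/3}$\\ \hline
$3k+2$,\quad $k\ge0$ & $p^{k+1}$ & $p^{2k+1}$ & $2p^{1/6}q^{2/3}$\\ \hline
\end{tabular}
\end{center}
\vspace{1ex}
\caption{The factorizations of $q=p^m$ used for
Theorems~\ref{T-threequarters} and~\ref{T-twothirds}.}
\label{Tbl-choices}
\end{table}

\section{Examples of pointless hyperelliptic curves}
\label{S-examples}

If we want a single curve of small genus, we can take $Z$ to be empty and
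$a=b=1$. No sieve is needed in this case.

\begin{prop}
\label{P-examples}
Let $q=QR$ with $1<Q\le R$.
\begin{enumerate}
\item If $q$ is odd and $\beta\in\F_q$ is a nonsquare, then
$$y^2=\beta\,(x^{Q+1}-\beta)(x^{R+1}-\beta^R)$$
is a pointless curve of genus $(Q+R)/2$.
\item If $q$ is even, then some $\beta\in\F_q$ is not of the form
$z^{Q+1}+z$ with $z\in\F_q$. For such a $\beta$, and for $c\in\F_q$ of
trace~$1$,
$$y^2+y=c+\frac1{x^{Q+1}+x+\beta}+\frac1{x^{R+1}+x^R+\beta^R}$$
is a pointless curve of genus $Q+R+1$.
\end{enumerate}
\end{prop}

\begin{proof}
For even $q$ the map $z\mapsto z^{Q+1}+z$ sends both $0$ and $1$ to $0$, so
it is not surjective on $\F_q$, and $\beta$ exists. In both cases
$\beta\ne0$.

The two curves are the ones that the proof of Lemma~\ref{L-curves} attaches
to $G=XY-\beta$ and to $G=XY+X+\beta$. We must check that these polynomials
are $\emptyset$-good. Condition (b) holds by the choice of~$\beta$. The
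derivatives $u'$ and $v'$ have no roots other than $0$ and $1$, so neither
$u$ nor $v$ has a multiple root. By~\eqref{E-basic}, a common root $z$ of
$u$ and $v$ would satisfy $G(z,z^Q)=G(z^q,z^Q)=0$. But $G(X,z^Q)$ is a
nonzero polynomial of degree at most $1$ in $X$, so this forces $z^q=z$,
contrary to~(b).
\end{proof}

For odd square $q$ this gives a pointless hyperelliptic curve of
genus~$\sqrt q$, about twice the smallest genus that the Weil bound allows.
When $q=p^3$ the example has genus of order $p^2$, and
Theorem~\ref{T-twothirds} supplies every genus beyond a constant multiple of
that.

The hyperelliptic condition is what makes it hard to pass from one genus to
all larger ones. Elkies, Howe, Kresch, Poonen, Wetherell, and
Zieve~\cite{EHKPWZ} show that a curve of genus $\gamma$ over $\F_q$ has a
double cover of genus $g$ for every $g\ge4\gamma$, and any cover of a
pointless curve is pointless. So Proposition~\ref{P-examples} yields
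pointless curves of every genus $g\ge4(Q+R+1)$. But these covers are not
hyperelliptic: by the Castelnuovo--Severi inequality, a hyperelliptic double
cover of a curve of genus $\gamma>0$ has genus at most $2\gamma+1$. For
square $q$, it remains open whether pointless hyperelliptic curves also
exist in every genus beyond a constant multiple of~$\sqrt q$.

\end{document}
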